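\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xpn}{X^{\{n\}}}
\newcommand{\FpnR}{F^{\tilde{\otimes}^n_R}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[The geometric Auslander criterion]{An elementary proof of the geometric Auslander criterion for flatness}
\author{Claude}
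\date{Autonomous unpublished manuscript}

\keywords{flat, fibred power, vertical component, regular sequence, depth}

\begin{abstract}
Adamus, Bierstone and Milman proved that a stalk of a coherent analytic sheaf is flat over a smooth base of dimension $n$ precisely when its $n$-fold analytic tensor power has no vertical elements. We give a short proof that uses only textbook facts about regular sequences and coherent sheaves. If there are no vertical elements, then Nakayama's lemma shows that the $n(n-1)$ equations of the fibred power inside the Cartesian power form a regular sequence on the external tensor power. Flatness follows by counting depth.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A holomorphic mapping can fail to be flat even though every component of its source dominates the target. Over a smooth target, the failure always comes to light in a fibred power. This article gives an elementary proof of this theorem of Adamus, Bierstone and Milman \cite{ABM}. We begin with the statement for mappings; the general statement, for modules, is Theorem~\ref{thm:main}.

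\begin{theorem}[{\cite[Thm.\,1.1]{ABM}}]
\label{thm:spmain}
Let $\vp:X\to Y$ be a morphism from a complex-analytic space to a complex manifold of dimension $n$, and let $\Xpn=X\times_Y\dots\times_YX$ ($n$ factors). Then $\vp$ is flat at $\xi\in X$ if and only if no irreducible component, isolated or embedded, of the germ of $\Xpn$ at $(\xi,\dots,\xi)$ has nowhere-dense image in $Y$.
\end{theorem}

The model for this result is a theorem of Auslander \cite{Au} and Lichtenbaum \cite{L}: over a regular local ring of dimension $n>0$, a finite module with torsion-free $n$-fold tensor power is free. Vasconcelos \cite{V} and Kwieci\'nski \cite{K} took up the problem of removing the finiteness assumption, and Galligo and Kwieci\'nski \cite{GK} obtained Theorem~\ref{thm:spmain} for an equidimensional source. After \cite{ABM}, Avramov and Iyengar \cite{AI} proved the algebraic counterpart for a base that is smooth over any field. Adamus and Seyedinejad \cite{AS} deduced from \cite{ABM} a criterion for singular targets.

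\subsection{Vertical elements}
Let $R$ be a regular local analytic $\C$-algebra, so that $R=\C\{y\}$, $y=(y_1,\dots,y_n)$. In the terminology of \cite{GK}, an $R$-module $F$ is \emph{almost finitely generated} if it is finite over a local analytic $R$-algebra $\C\{y,x\}/I$, where $x=(x_1,\dots,x_m)$. We regard such an $F$ as a finite $\C\{y,x\}$-module, and hence as the stalk at $0$ of a coherent sheaf on a neighbourhood of $0$ in $\C^{n+m}$. We use the same letter for an element $s$ of a stalk and for a section representing it. The support $\supp s=\{z:s_z\neq0\}$ is an analytic set, whose germ at $0$ is the zero-set germ of $\Ann(s)$.

\begin{definition}
\label{def:vert}
A nonzero element $s\in F$ is \emph{vertical} over $R$ if, for some neighbourhood $U$ of $0$, the projection $(y,x)\mapsto y$ maps $U\cap\supp s$ to a nowhere-dense subset of $\C^n$.
\end{definition}

For example, a nonzero element annihilated by $y_1$ is vertical.

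\subsection{Main result}

\begin{theorem}[{\cite[Thm.\,1.9]{ABM}}]
\label{thm:main}
An almost finitely generated module $F$ over $R=\C\{y_1,\dots,y_n\}$ is flat if and only if no element of its $n$-fold analytic tensor power $\FpnR$ is vertical over $R$.
\end{theorem}

Theorem~\ref{thm:spmain} is the case $F=\OO_{X,\xi}$. Indeed, $\FpnR$ is then the local ring of $\Xpn$ at $(\xi,\dots,\xi)$. Each of its associated primes is the annihilator of a nonzero element, and each such annihilator lies in an associated prime.

The idea of the proof is as follows. The module $\FpnR$ is the quotient of the external power $F\boxtimes\dots\boxtimes F$ by the $n(n-1)$ linear equations of the diagonal in $(\C^n)^n$. These equations form a regular sequence over a dense set of points of the base. If there are no vertical elements, then Nakayama's lemma carries regularity from those points to the origin, and the sequence can be prolonged by $y_1$. Since depth is additive in external products, we get
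\[
n\cdot\depth((y),F)\ \geq\ n(n-1)+1\,.
\]
Thus $\depth((y),F)=n$, which means that $F$ is flat.

The proof in \cite{ABM} is an induction on $m$, with three cases. It draws on Auslander's theorem, on the theory of analytic Tor from \cite{GK} (rigidity, verticality, and two formulas for flat dimension), on Frisch's generic flatness theorem \cite{Fri}, on openness of flatness, and on a study of fibre dimension in fibred powers. We use none of these results.

The closest earlier argument is the algebraic one of Avramov and Iyengar \cite{AI}. They pass to the diagonal in a product of two factors, and obtain vanishing of Tor from rigidity and a theorem of Huneke and Wiegand \cite{HW} on Koszul homology. They then show that torsion-freeness descends to lower tensor powers, and finally add codepths. Reduction to the diagonal and the concluding count go back to \cite{Au}, and we borrow both ideas. Here, however, all $n$ factors are treated at once, so that neither Tor modules nor lower tensor powers have to be studied. Of the two lemmas in Section~\ref{sec:vert}, the first is a weak form of Frisch's theorem, which we prove directly. The second is a variant for sheaves of the known principle that regularity of a sequence can be tested at the associated primes of the quotient (see Eisenbud, Herrmann and Vogel \cite{EHV}). It serves for both directions of Theorem~\ref{thm:main}.

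The theorem is trivial when $n=0$, so we assume from now on that $n\geq1$.

\section{External tensor product and fibred power}
\label{sec:prod}

Let $u$ and $v$ be disjoint finite systems of variables. The \emph{external product} of a finite $\C\{u\}$-module $M$ and a finite $\C\{v\}$-module $N$ is the finite $\C\{u,v\}$-module
\[
M\boxtimes N:=M\otimes_{\C\{u\}}\C\{u,v\}\otimes_{\C\{v\}}N\,.
\]
Its quotient by the maximal ideal $(u,v)$ is $(M/uM)\otimes_\C(N/vN)$. By Nakayama's lemma, $M\boxtimes N\neq0$ whenever $M\neq0$ and $N\neq0$.

We fix the following notation for the rest of the paper. Write $F=\FF_0$, where $\FF$ is a coherent sheaf on an open neighbourhood $X$ of $0$ in $\C^{n+m}$. Let $p_1,\dots,p_n:X^n\to X$ be the projections of the Cartesian power, and let $(y^i,x^i)$ be the coordinates on its $i$th factor. The coherent sheaf
\[
\LL:=p_1^*\FF\otimes_{\OO_{X^n}}\dots\otimes_{\OO_{X^n}}p_n^*\FF
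\]
has stalk $\LL_z=\FF_{z_1}\boxtimes\dots\boxtimes\FF_{z_n}$ at $z=(z_1,\dots,z_n)$. Let $t$ denote the sequence of $n(n-1)$ functions
\[
y^i_j-y^1_j\,,\qquad 2\leq i\leq n,\quad 1\leq j\leq n\,,
\]
in any order. They define the fibred power $\Xpn\subset X^n$ of $X$ over $\C^n$. Put
\[
\GG:=\LL/t\LL\,.
\]
This sheaf is supported in $\Xpn$, where it is the tensor product of the $n$ pull-backs of $\FF$. Its stalk $\GG_0$ is therefore the \emph{analytic tensor power} $\FpnR$. On $X^n$, we abbreviate $y^1$ to $y$, and we let $\pi:X^n\to\C^n$ be the mapping with these components. The $R$-module structure of $\GG_0$ and its vertical elements are those defined by $\pi$.

\section{Depth of external products}
\label{sec:depth}

We call a sequence $a_1,\dots,a_r$ \emph{regular on} a module $M$ if each $a_i$ acts injectively on $M/(a_1,\dots,a_{i-1})M$. The quotients are allowed to be zero. We need three standard facts from \cite{Ma}.

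\begin{proposition}
\label{prop:standard}
Let $M$ be a nonzero finite module over a Noetherian local ring $A$, and let $I$ be a proper ideal of $A$.
\begin{enumerate}
\item Every sequence in $I$ that is regular on $M$ extends to a maximal one, and all maximal ones have the same length, denoted $\depth(I,M)$ \cite[Thm.\,16.7]{Ma}.
\item If $I=(a_1,\dots,a_r)$, then $\depth(I,M)\leq r$, with equality if and only if $a_1,\dots,a_r$ is regular on $M$ \cite[Thm.\,16.8 and its Corollary]{Ma}.
\item If $A=\C\{u,v\}$, then $M$ is flat over $\C\{u\}$ if and only if the sequence $u$ is regular on $M$ (the local criterion for flatness; \cite[Thms.\,22.3, 16.5]{Ma}).
\end{enumerate}
\end{proposition}

The next lemma is the analytic form of a familiar property of tensor products over a field.

\begin{lemma}
\label{lem:additive}
Let $M$ and $N$ be nonzero finite modules over $\C\{u\}$ and $\C\{v\}$, respectively. Let $I\subset\C\{u\}$ and $J\subset\C\{v\}$ be proper ideals, and let $(I,J)$ be the ideal they generate in $\C\{u,v\}$. Then
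\[
\depth((I,J),M\boxtimes N)=\depth(I,M)+\depth(J,N)\,.
\]
\end{lemma}

\begin{proof}
We first check that $\boxtimes$ is exact in each variable. Write $u=(u_1,\dots,u_p)$ and $B_i=\C\{u_i,\dots,u_p,v\}$, $1\leq i\leq p+1$. Each $B_i$ is flat over $\C\{v\}$, by Proposition~\ref{prop:standard}(3), so the sequences
\[
0\to B_i\stackrel{u_i}{\longrightarrow}B_i\to B_{i+1}\to0
\]
stay exact when tensored with $N$ over $\C\{v\}$. Hence $u$ is regular on $B_1\otimes_{\C\{v\}}N$, and this module is flat over $\C\{u\}$. This is exactness in the first variable, and the second is symmetric.

Now choose maximal regular sequences $a$ in $I$ on $M$, and $b$ in $J$ on $N$. By exactness, $(a,b)$ is regular on $M\boxtimes N$, with quotient $(M/aM)\boxtimes(N/bN)$. By maximality, $I$ consists of zero-divisors of $M/aM$. It therefore lies in an associated prime, and annihilates a nonzero submodule $M'\subset M/aM$. Likewise, $J$ annihilates a nonzero submodule $N'\subset N/bN$. Then $M'\boxtimes N'$ is a nonzero submodule of $(M/aM)\boxtimes(N/bN)$ annihilated by $(I,J)$. So $(a,b)$ is maximal in $(I,J)$.
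\end{proof}

\begin{corollary}
\label{cor:count}
In the notation of Section~\ref{sec:prod}:
\begin{enumerate}
\item Let $z=(z_1,\dots,z_n)\in\Xpn$ and $c=\pi(z)$. If $y-c=(y_1-c_1,\dots,y_n-c_n)$ is regular on each $\FF_{z_i}$, then $(t,y-c)$ is regular on $\LL_z$.
\item If $(t,y_1)$ is regular on $\LL_0$, then $F$ is $R$-flat.
\end{enumerate}
\end{corollary}

\begin{proof}
We can assume that the stalks of $\FF$ in question are nonzero. For $z\in\Xpn$ and $c=\pi(z)$, the $n^2$ functions $t,y-c$ generate the same ideal as the functions $y^i_j-c_j$, $1\leq i,j\leq n$. By Lemma~\ref{lem:additive},
\begin{equation}
\label{eq:sum}
\depth((t,y-c),\LL_z)=\sum_{i=1}^n\depth((y-c),\FF_{z_i})\,.
\end{equation}
In (1), the right-hand side equals $n^2$, and Proposition~\ref{prop:standard}(2) applies. In (2), formula \eqref{eq:sum} at $z=0$ gives $n\cdot\depth((y),F)\geq n(n-1)+1$. Hence $\depth((y),F)\geq n$, and $F$ is flat by Proposition~\ref{prop:standard}(2),\,(3).
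\end{proof}

\section{Regular sequences on general and special fibres}
\label{sec:vert}

Recall the Noether property of a coherent analytic sheaf: an increasing sequence of coherent subsheaves is stationary on every compact set \cite[Ch.\,5, \S6]{GR}.

\begin{lemma}
\label{lem:generic}
The set $D$ of points $c\in\C^n$ such that $y-c$ is regular on every stalk of $\FF$ is dense in $\C^n$.
\end{lemma}

\begin{proof}
Consider a coherent sheaf $\MM$ and a holomorphic function $h$ on $X$. For $\lambda\in\C$, let $\KK_\lambda\subset\MM$ be the kernel of multiplication by $h-\lambda$. The $\KK_\lambda$ are coherent, and their sum is direct because their stalks are eigenspaces for distinct eigenvalues. By the Noether property, applied to finite partial sums, only finitely many $\KK_\lambda$ are nonzero on a given compact set. So $h-\lambda$ is injective on $\MM$ for all but countably many $\lambda$.

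Given open discs $\Delta_1,\dots,\Delta_n\subset\C$, we can therefore choose $c_j\in\Delta_j$ successively, so that $y_j-c_j$ is injective on $\FF/(y_1-c_1,\dots,y_{j-1}-c_{j-1})\FF$. Then $c\in D$.
\end{proof}

\begin{definition}
\label{def:detect}
Let $\MM$ be a coherent sheaf on $X^n$, and let $S$ be any subset of $X^n$. We say that $S$ \emph{detects} $\MM$ if, for every nonzero $s\in\MM_0$, the set $S\cap\supp s$ meets every neighbourhood of $0$.
\end{definition}

\begin{lemma}
\label{lem:lift}
Let $h=(h_1,\dots,h_r)$ be holomorphic functions on $X^n$ that vanish at $0$. Suppose that $h$ is regular on $\MM_z$ for all $z\in S$ near $0$, and that $S$ detects $\MM/h\MM$. Then $S$ detects $\MM$, and $h$ is regular on $\MM_0$.
\end{lemma}

\begin{proof}
First let $r=1$. Consider the submodule
\[
N:=\{s\in\MM_0:\ s_z=0\text{ for all }z\in S\text{ near }0\}\,.
\]
Since $S$ detects $\MM/h\MM$, we have $N\subset h\MM_0$. Since $h$ is injective on $\MM_z$ for $z\in S$ near $0$, we have
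\begin{equation}
\label{eq:saturated}
hs\in N\ \Longrightarrow\ s\in N\qquad(s\in\MM_0)\,.
\end{equation}
Hence $N=hN$, and $N=0$ by Nakayama's lemma. This says that $S$ detects $\MM$, and \eqref{eq:saturated} now says that $h$ is injective on $\MM_0$.

In general, apply this case to $h_i$ and $\MM/(h_1,\dots,h_{i-1})\MM$, for $i=r,r-1,\dots,1$ in turn.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We keep the notation of Section~\ref{sec:prod}; in particular, $\GG=\LL/t\LL$ and $\GG_0=\FpnR$.

\subsection{The ``only if'' direction}
We will use the open mapping theorem for a single function: a holomorphic function on an analytic set, which is not constant near a given point, maps each neighbourhood of that point onto a neighbourhood of its value \cite[Ch.\,5, \S5]{GR}.

Suppose that $F$ is flat and that $s\in\GG_0$ is vertical. Choose a neighbourhood $U$ of $0$ such that $E:=\pi(U\cap\supp s)$ is nowhere-dense. By Baire's theorem, some $e\in\C^n$ lies in none of the dilates $kE$, $k=1,2,\dots$. Since $0\in E$, we have $e\neq0$. After a linear change of the coordinates $y$, which does not affect $\GG$, we can assume that $e=(0,\dots,0,1)$. The set
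\[
S:=\pi^{-1}\{e,\,e/2,\,e/3,\dots\}
\]
misses $U\cap\supp s$, so it does not detect $\GG$.

By Proposition~\ref{prop:standard}(3) and Corollary~\ref{cor:count}(1), $y$ is regular on $\GG_0$. Put $\overline{\GG}:=\GG/(y_1,\dots,y_{n-1})\GG$, and let $g\in\overline{\GG}_0$ be nonzero. No power of $y_n$ annihilates $g$. By the Nullstellensatz, $y_n$ does not vanish identically on the germ of $\supp g$ at $0$. By the open mapping theorem, on each neighbourhood of $0$ in $\supp g$, the function $y_n$ takes the value $1/k$ for all large $k$. Since $y_1,\dots,y_{n-1}$ vanish on $\supp g$, this shows that $S$ detects $\overline{\GG}$.

The sequence $y_1,\dots,y_{n-1}$ is regular on $\GG_0$, and hence on $\GG_z$ for all $z$ near $0$, because the kernels involved are coherent. By Lemma~\ref{lem:lift}, $S$ detects $\GG$; a contradiction.

\subsection{The ``if'' direction}
Suppose that $\GG_0$ has no vertical elements. Let $D$ be the dense set of Lemma~\ref{lem:generic}, and this time put
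\[
S:=\Xpn\cap\pi^{-1}(D)\,.
\]
Then $S$ detects $\GG$. Indeed, let $s\in\GG_0$ be nonzero, and let $K$ be any small compact neighbourhood of $0$. The compact set $\pi(K\cap\supp s)$ has an interior point, because $s$ is not vertical, and so it meets $D$. Since $\supp s\subset\Xpn$, it follows that $K\cap\supp s$ meets $S$.

By Corollary~\ref{cor:count}(1), $t$ is regular on $\LL_z$ for every $z\in S$. By Lemma~\ref{lem:lift}, $t$ is regular on $\LL_0$. Moreover, $y_1$ is injective on $\LL_0/t\LL_0=\GG_0$, since a nonzero element of its kernel would be vertical. Thus $(t,y_1)$ is regular on $\LL_0$, and $F$ is $R$-flat by Corollary~\ref{cor:count}(2). Theorem~\ref{thm:main} is proved. \qed

\end{document}
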